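\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title[A perfect Morse function for flexible polygons]{A perfect discrete Morse function for flexible polygons, or dealing one card at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Panina and Zhukova that the moduli space of a generic planar polygonal linkage carries a perfect discrete Morse function. The proof consists of (1) a lemma that extends a discrete Morse function when one entry is added to cyclically ordered partitions, and (2) an induction on the number of bars. No gradient paths have to be classified or reversed.
\end{abstract}

\maketitle

\section{Introduction}

By the Morse inequalities, a discrete Morse function has at least as many critical cells in each dimension as the corresponding Betti number. It is \textit{perfect} if equality holds in all dimensions. Such a function need not exist, and minimizing the number of critical cells is NP-hard in general \cite{JP}.

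G.~Panina and A.~Zhukova \cite{PZ} constructed a perfect discrete Morse function on the moduli space of a planar polygonal linkage. They start from a pairing that has too many critical cells. They then study the gradient paths between these cells, reverse a selected family of paths, and show by a further case analysis that no closed path has appeared. A version of the first pairing is already perfect on the cyclopermutohedron \cite{NPZ}, but that is a different complex, with no restrictions coming from lengths. For linkages we know of no proof other than that of \cite{PZ}.

Here we construct a perfect function directly. It is explicit, it is defined on the same complex, and its critical cells are exactly the final critical cells of \cite{PZ}. We do not claim that the pairs are the same.

The cells are cyclically ordered partitions of the set of bars, and we deal the entries into them one at a time. The first step is a lemma: if the places allowed for a new entry form an arc of the circle, then adding this entry creates no new critical cells. The second step is to sort the cells into three kinds according to the position of the entry $1$. One kind is a copy of a smaller complex, and the lemma disposes of the other two.

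As in \cite{PZ}, the cell structure is taken from \cite{Pan} and the Betti numbers from M.~Farber and D.~Sch\"utz \cite{FS}. Everything else is proved below.

Several ideas are borrowed. The list of critical cells, its notation, and the bijection that counts it come from \cite{PZ}. So does the move of the smallest entry towards the set containing $n$; the initial idea of the pairing is attributed there to P.~Galashin. Pairing the edges of a rooted tree with its non-root vertices is standard, and so is gluing pairings along a filtration (the cluster lemma, see \cite[Lemma 4.1]{Hersh} and \cite{Jon}). Forgetting the points of a configuration one by one goes back to E.~Fadell and L.~Neuwirth \cite{FN}. Our contribution is the induction of Section \ref{SecCrit} together with the lemma that drives it.

\section{Preliminaries}

\subsection*{Linkages, their cell complex and their homology \cite{Pan,FS}}

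Let $L=(l_1,\dots,l_n)$ be positive numbers, the lengths of the bars, and put $h=\frac12\sum l_i$. A subset of $[n]=\{1,\dots,n\}$ is \textit{long} if its total length exceeds $h$, and \textit{short} otherwise. We assume that every $l_i$ is less than $h$ and that $L$ is \textit{generic}, that is, no subset has total length exactly $h$. The \textit{moduli space} is
$$M(L)=\Big\{(u_1,\dots,u_n)\in (S^1)^n:\ \sum l_iu_i=0\Big\}\Big/SO(2).$$
We number the bars so that $l_n$ is the largest length.

Throughout, a \textit{partition} is a cyclically ordered partition of a finite set into non-empty parts. The part containing $n$ is denoted by $N$ and is written last. A \textit{facet} of a partition $\beta$ is obtained by splitting one part into two consecutive non-empty parts. If $\beta$ has at least two parts, then different splittings give different facets, because a third part fixes the order of the two pieces.

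\begin{thm}[\cite{Pan}]\label{ThmCells}
The space $M(L)$ has the structure of a regular cell complex $\mathcal K(L)$ whose $d$-cells correspond to the partitions of $[n]$ into $n-d$ short parts. The facets of a cell correspond to the facets of its partition.
\end{thm}

This is the complex used in \cite{PZ}; in \cite{Pan} it is denoted by $\mathcal K^*(L)$. We identify cells with partitions.

\begin{thm}[{\cite[Theorem 1]{FS}}]\label{ThmFS}
Let $a_d$ be the number of short sets that contain $n$ and have $d+1$ elements. Then $H_d(M(L);\mathbb Z)$ is free abelian of rank $a_d+a_{n-3-d}$.
\end{thm}

\subsection*{Discrete Morse functions \cite{Forman}}

Let $\mathcal P$ be any family of partitions of one set. A \textit{discrete vector field} on $\mathcal P$ is a collection of disjoint pairs $(\alpha,\beta)$ of members of $\mathcal P$ in which $\alpha$ is a facet of $\beta$. A \textit{closed path} is a non-empty cyclic sequence of pairs $(\alpha_t,\beta_t)$ such that each $\alpha_{t+1}$ is a facet of $\beta_t$ other than $\alpha_t$. A field with no closed path is a \textit{discrete Morse function}, and its unpaired members are \textit{critical}. For $\mathcal P=\mathcal K(L)$ these are the usual notions.

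\section{Adding one entry: ``dealing a card''}

Let $\tau$ be a partition of a set $F$, and let $i\notin F$. The \textit{places} of $\tau$ are its parts and the \textit{gaps} between consecutive parts; they alternate around the circle. We can put $i$ in any place: it either joins the part or becomes a singleton in the gap. Every partition of $F\cup\{i\}$ arises in this way from exactly one $\tau$ and exactly one place.

An \textit{arc} is a sequence of distinct consecutive places that begins and ends with a gap. A single gap is also an arc. If $\beta$ has at least two parts and $\alpha$ is its facet, then every gap of $\beta$ is naturally a gap of $\alpha$.

\begin{lemma}\label{LemmaDeal}
Let $\mathcal Q$ be a family of partitions of $F$ with a discrete Morse function that does not pair the one-part partition. Suppose that each $\tau\in\mathcal Q$ is given an arc with one marked gap, and that
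\begin{equation}\tag{$*$}
\text{for each pair $(\alpha,\beta)$, the marked gap of $\beta$ lies in the arc of $\alpha$.}
\end{equation}
Let $\mathcal P$ consist of all partitions obtained from some $\tau\in\mathcal Q$ by putting $i$ in a place of its arc.

Then $\mathcal P$ has a discrete Morse function whose critical members are those of $\mathcal Q$ with $i$ put in the marked gap.
\end{lemma}

\begin{proof}
For each pair $(\alpha,\beta)$, move the mark of $\alpha$ to the marked gap of $\beta$, as $(*)$ allows. Write $\hat\tau$ for $\tau$ with $i$ in the marked gap. We introduce two kinds of pairs in $\mathcal P$.
\begin{itemize}
\item \textbf{Slides.} For each $\tau$ and each unmarked gap of its arc, pair ``$i$ in this gap'' with ``$i$ in the next part along the arc towards the mark''.
\item \textbf{Lifts.} For each pair $(\alpha,\beta)$ in $\mathcal Q$, take the pair $(\hat\alpha,\hat\beta)$.
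\end{itemize}
The slides use each member of $\mathcal P$ exactly once, apart from the partitions $\hat\tau$, which they do not use. So we have a discrete vector field with the stated critical members.

Suppose that $(\alpha_t,\beta_t)$ is a closed path, and let a bar denote erasing $i$. In both kinds of pairs the first member contains the singleton $\{i\}$. Hence every $\alpha_t$ does.

If $(\alpha_t,\beta_t)$ is a slide, then $\alpha_{t+1}$ must be obtained by splitting $i$ off its part, on the side other than in $\alpha_t$. So $\bar\alpha_{t+1}=\bar\alpha_t$, and $i$ comes closer to the mark. If $(\alpha_t,\beta_t)$ is a lift, then $\alpha_t$ and $\alpha_{t+1}$ come from two different splittings of $\bar\beta_t$, which has at least two parts. So $\bar\alpha_{t+1}$ is a facet of $\bar\beta_t$ other than $\bar\alpha_t$.

Thus the lifts on the path, if there were any, would give a closed path in $\mathcal Q$. So there are only slides, and $i$ approaches the mark at every step. This is impossible on a closed path.
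\end{proof}

\section{Critical cells: induction on the number of bars}\label{SecCrit}

For the induction we let the threshold $h$ be larger than half the perimeter. In this section $l_1,\dots,l_n$ and $h$ are any positive numbers with
$$n\ge 1,\qquad l_n=\max_i l_i,\qquad \sum_i l_i\le 2h.$$
Long and short sets are defined by $h$ as before, and the \textit{cells} are the partitions of $[n]$ into short parts. We use two evident properties:
\begin{enumerate}
\item[(P1)] a set disjoint from a long set is short;
\item[(P2)] if $1,n\notin X$ and $X\cup\{1\}$ is long, then $X\cup\{n\}$ is long.
\end{enumerate}

\textbf{Notation} (following \cite{PZ}). The symbols $\spadesuit$ and $\clubsuit$ stand for decreasing strings of singletons, possibly empty. An inequality between an entry and a set or string is meant to hold for all its entries. A short set $I$ is \textit{$k$-prelong} if $I\cup\{k\}$ is long.

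\begin{thm}\label{ThmCrit}
There is a discrete Morse function on the family of all cells whose critical cells are exactly the cells of the following two types.

\smallskip
\textbf{Type 1:} $\big(\spadesuit\ N\big)$.

\smallskip
\textbf{Type 2:} $\big(\spadesuit\ \{k\}\ I\ \clubsuit\ N\big)$, where $I$ is $k$-prelong and
$$k<\spadesuit,\qquad k<I,\qquad k>\clubsuit,\qquad k>N\setminus\{n\}.$$
\end{thm}

\begin{proof}
Call the cells of these two types \textit{listed}. For $n=1$ there is at most one cell, and it is listed. Let $n>1$. The set $\{1\}$ is short, since otherwise $\{1\}$ and $\{n\}$ would be disjoint long sets.

\medskip
\textbf{Step 1. Sorting the cells.} Consider a cell with $1\notin N$. A part $I$ is an \textit{obstacle} if it is $1$-prelong and stands strictly between the part containing $1$ and $N$. There is at most one obstacle: two of them would give disjoint long sets $I\cup\{1\}$ and $I'\cup\{n\}$. So the cells fall into the following classes:
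\begin{itemize}
\item $\mathcal A$, the cells with $1\in N$;
\item $\mathcal B_I$, the cells with obstacle $I$, for each $1$-prelong $I\subset\{2,\dots,n-1\}$;
\item $\mathcal C$, the cells with $1\notin N$ and no obstacle.
\end{itemize}
Give these classes the ranks $\infty$, $|I|>0$ and $0$, respectively.

We claim that \textit{a facet $\alpha$ of a cell $\beta$ lies either in the class of $\beta$ or in a class of smaller rank.} This is clear if $\beta\in\mathcal A$ or $\alpha\in\mathcal C$. Otherwise $1$ and $n$ are in different parts of $\beta$, hence also of $\alpha$, and $\alpha$ has an obstacle $I'$. Let $I\supseteq I'$ be the part of $\beta$ containing it. The set $I$ is short, while $I'\cup\{1\}$ and $I'\cup\{n\}$ are long, so $I$ contains neither $1$ nor $n$. The cyclic order of $1,I,n$ is that of $1,I',n$, so $I$ is the obstacle of $\beta$. This proves the claim.

Therefore, if we pair cells only within classes, a closed path cannot leave its class. It suffices to construct a discrete Morse function on each class separately.

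\medskip
\textbf{Step 2. The class $\mathcal A$.} Erase the entry $1$, replace $l_n$ by $l_n+l_1$, and keep $h$. This identifies $\mathcal A$, together with its facet relation, with the family of all cells of a system on the entries $2,\dots,n$. By induction, $\mathcal A$ has a discrete Morse function whose critical cells are \textit{the listed cells with $1\in N$}.

\medskip
\textbf{Step 3. The classes $\mathcal B_I$.} Take any partition of $[n]$ in which $I$ is a part and $1,I,n$ lie in three different parts, in this cyclic order. Each part other than $I$ is disjoint from one of the long sets $I\cup\{1\}$ and $I\cup\{n\}$, so it is short. Hence $\mathcal B_I$ consists of all such partitions.

In other words, $\mathcal B_I$ is obtained from the single partition $\big(\{1\}\ I\ \{n\}\big)$ by adding the remaining entries one at a time, each in any place except $I$. Add them in decreasing order and apply Lemma \ref{LemmaDeal} each time. The arc consists of all places except $I$, and the mark is the gap just before the part containing $1$. Condition $(*)$ holds because the arc contains all gaps. The only critical cell is $\big(\spadesuit\ \{1\}\ I\ \{n\}\big)$. As $I$ varies, we get \textit{the listed cells of type 2 with $k=1$}.

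\medskip
\textbf{Step 4. The class $\mathcal C$.} Erase the entry $1$, and keep $l_2,\dots,l_n$ and $h$. By induction, the family $\mathcal Q$ of all cells of this smaller system has a discrete Morse function as in the theorem. The one-part partition, if it is a cell, is of type 1 and so is not paired.

For $\tau=(B_1\dots B_m\ N)\in\mathcal Q$, let $B$ be the last $1$-prelong set among $B_1,\dots,B_m$; if there is none, let $B=N$. Putting $1$ in a place of $\tau$ gives a cell of $\mathcal C$ exactly when this place comes after $B$ and before $N$. These places form an arc, and we mark the gap just before $N$. Condition $(*)$ holds because, by Step 1, all facets of a cell of $\mathcal C$ lie in $\mathcal C$. So Lemma \ref{LemmaDeal} gives a discrete Morse function on $\mathcal C$. Its critical cells are the listed cells of $\mathcal Q$ with $\{1\}$ put just before $N$, that is, \textit{the listed cells in which $1$ belongs to $\spadesuit$ (type 1) or to $\clubsuit$ (type 2)}.

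\medskip
Since $1$ is the smallest entry, it has no other possible position in a listed cell. So Steps 2--4 produce exactly the listed cells.
\end{proof}

The proof leaves no choices to be made, so it is also a recursive algorithm for finding the partner of a given cell.

\section{Counting: the Morse function is perfect}

We return to a generic linkage $L$ and $h=\frac12\sum l_i$.

\begin{thm}
The discrete Morse function of Theorem \ref{ThmCrit} is perfect on $\mathcal K(L)$: for every $d$, the number of critical $d$-cells is the $d$-th Betti number of $M(L)$.
\end{thm}

\begin{proof}
A cell of type 1 is determined by $N$, which can be any short set containing $n$. Its dimension is $|N|-1$. So there are $a_d$ such cells of dimension $d$.

A cell of type 2 is determined by $k$, $I$ and $N$. Assign to it the long set
$$J=I\cup\{k\}\cup\big(N\setminus\{n\}\big)\subset[n-1].$$
The dimension of the cell is $(|I|-1)+(|N|-1)=|J|-2$.

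Each long $J\subset[n-1]$ comes from exactly one cell. Indeed, $k$ has to be the largest entry of $J$ for which $\{j\in J:j\ge k\}$ is long, and then
$$I=\{j\in J:j>k\},\qquad N=\{j\in J:j<k\}\cup\{n\}.$$
These data do define a cell of type 2: the set $I$ is $k$-prelong by the choice of $k$, it is non-empty since $\{k\}$ is short, and $N$ is short by (P1).

By genericity, the long subsets of $[n-1]$ with $d+2$ elements are the complements of the short sets that contain $n$ and have $n-2-d$ elements. So there are $a_{n-3-d}$ cells of type 2 of dimension $d$. The total $a_d+a_{n-3-d}$ is the Betti number by Theorem \ref{ThmFS}.
\end{proof}

\subsection*{Two examples}
Take the equilateral pentagon $L=(1,1,1,1,1)$. Its complex has $114$ cells.

\begin{enumerate}
\item The class $\mathcal A$ has $12$ cells, of which two are critical:
$$\big(\{4\}\{3\}\{2\}\{1,5\}\big),\qquad \big(\{2\}\{3,4\}\{1,5\}\big).$$
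There are three classes $\mathcal B_I$, each with five cells and one critical edge. The class $\mathcal C$ has $87$ cells, of which one vertex and four edges are critical. In total we get one vertex, eight edges and one $2$-cell, as expected for a surface of genus four.

\item The class $\mathcal B_{\{2,3\}}$ is obtained by adding the entry $4$ to $\big(\{1\}\{2,3\}\{5\}\big)$. Its critical cell is $\big(\{4\}\{1\}\{2,3\}\{5\}\big)$, and its two slides are
\begin{gather*}
\big(\{1\}\{4\}\{2,3\}\{5\}\big)\ \longrightarrow\ \big(\{1,4\}\{2,3\}\{5\}\big),\\
\big(\{1\}\{2,3\}\{4\}\{5\}\big)\ \longrightarrow\ \big(\{1\}\{2,3\}\{4,5\}\big).
\end{gather*}
In \cite{PZ} the last two cells are critical for the first pairing and are cancelled afterwards by reversing a path. Here they are paired from the start.
\end{enumerate}

\end{document}
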